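\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\loctitle}[1]{\par\medskip\noindent\textit{#1}\nopagebreak\par\smallskip}

\title[Invariant measures on similarity surfaces]{Similarity surfaces, invariant measures and the slowing down of geodesics}
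\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article determines the absolutely continuous invariant probability measures of the geodesic flow on a similarity surface glued from finitely many bounded polygons.
There is none unless the surface is Euclidean.
No arithmetic or genericity condition is imposed on the angles or on the gluing ratios.
We draw two consequences.
First, on a non-Euclidean surface almost every geodesic slows down: the length that it travels in time $s$ is $o(s)$.
Second, for a homogeneous vector field on $\C^2$ with simple non-degenerate characteristic directions, almost every real-time trajectory tends to the origin along a set of times of density one, unless all the indices are positive real numbers.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A surface obtained by gluing polygons with similarities, as in \cite{Ve} and in the first part of \cite{CT}, has straight lines but in general no unit of length.
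If we measure the speed of a geodesic in the polygon that it currently occupies, this speed is multiplied by a gluing ratio each time a side is crossed.
Two questions come first in a statistical study of these surfaces.
What does this product of ratios do along a typical geodesic?
Does the geodesic flow have a substitute for the Liouville measure?
They also govern homogeneous vector fields on $\C^2$, whose real-time trajectories project to geodesics \cite{AT}.
Earlier work is organized by the type of holonomy:
\begin{itemize}
\item For translation surfaces, Kerckhoff, Masur and Smillie (1986) proved unique ergodicity in almost every direction \cite{KMS}.
\item For Euclidean surfaces with infinite holonomy, Forni and Moll (2025) proved that invariant functions with square integrable horizontal derivatives are constant \cite{FM}. Ergodicity and weak mixing of irrational triangular billiards were obtained in 2026 \cite{O1,O2}.
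\item For dilation surfaces that are not translation surfaces, Ghazouani conjectured that almost every direction is Morse--Smale, and he studied tori with two singularities \cite{Gh}. Closed geodesics exist in a dense set of directions \cite{BGT}.
\item For general holonomy, Abate, Tovena and Bianchi proved Poincar\'e--Bendixson theorems, which mainly concern simple geodesics \cite{AT,AB}. Kachkachi (2026) described all the trajectories of one quadratic vector field, whose surface has rational angles \cite{Ka}.
\end{itemize}
These works say little about typical geodesics when the holonomy mixes dilations and irrational rotations, which is the generic case.

We answer the second question for every surface: the flow preserves an absolutely continuous probability measure if and only if the surface is Euclidean (Theorem~\ref{thm:main}).
In all other cases the speed of almost every geodesic tends to $0$ in density (Theorem~\ref{thm:slow}).
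We do not prove that it tends to $0$ in the ordinary sense, and we do not prove Ghazouani's conjecture.
We do get one of the predictions of that conjecture, on every dilation surface (Corollary~\ref{cor:dil}).
The closest smooth analogue of Theorem~\ref{thm:main} is due to Dairbekov and Paternain \cite{DP}.
It concerns Anosov thermostats, whose hyperbolicity makes invariant densities smooth.
Here an invariant density is only integrable, and this is the whole difficulty.

Several ingredients come from elsewhere.
We use the Fourier identity of Guillemin and Kazhdan \cite{GK}, in the form that it takes on flat surfaces \cite{Fo,FM}.
Rescaling the two axes by inverse factors is the Teichm\"uller deformation, a standard tool for ergodicity \cite{Mas,Tr}.
Adding the speed as a coordinate is Maharam's construction \cite{Mah}.
Our argument also covers Euclidean surfaces, but we claim no priority for that case, for which \cite{O1} is the closest earlier work, nor for the idea of applying the Fourier identity to smoothed invariant functions.
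The contribution of this article is the non-Euclidean case.
It rests on a localized form of the identity and on an estimate of the influence of the vertices, in which distances are measured with the unknown invariant measure itself.

\loctitle{Structure and content of the article}

Part~\ref{part:geod} introduces the tangent bundle of a similarity surface, on which the geodesic flow always preserves an infinite volume.
It translates an invariant measure of the unit speed flow into a first integral, homogeneous of degree one, on this bundle.

Part~\ref{part:rig} states and proves the rigidity theorem.
An energy inequality (Section~\ref{sec:energy}) reduces it to an approximation problem.
We solve that problem in Section~\ref{sec:approx}, using an estimate on long thin strips of geodesics (Section~\ref{sec:strips}).

Part~\ref{part:slow} gives the consequences for typical geodesics, for dilation surfaces and for vector fields (Theorem~\ref{thm:vf}).
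Two elementary geometric lemmas are proved in an appendix.

\part{Geodesics of similarity surfaces}\label{part:geod}

\section{Definitions and basic properties}

Here we fix the class of surfaces and describe their geodesic flow in coordinates.

\subsection{Gluing triangles}

Let $\Delta_1,\dots,\Delta_J$ be closed non-degenerate triangles in $\C$.
Partition their sides into pairs.
Glue the two sides of each pair by the map $z\mapsto az+b$ that sends one to the other and reverses their boundary orientations.
Once the vertices are removed, we get a surface $\cS$ with an atlas whose transition maps are locally complex affine \cite[Section~2]{CT}.
If it is connected, we call it a \emph{polygonal similarity surface}.
Every surface glued from finitely many bounded polygons is of this form, after some more points are marked.
So is every compact Riemann surface with a meromorphic connection whose poles are simple and satisfy $\Re\res>-1$ (Lemma~\ref{lem:tri}).

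Parallel transport along a loop multiplies tangent vectors by a complex number.
These numbers form the \emph{holonomy group} $H\subset\C^*$.
The surface is \emph{Euclidean} if $H$ is contained in the unit circle.
It is a \emph{dilation surface} if $H\subset\R_{>0}$, and a \emph{translation surface} if $H=\{1\}$.

The \emph{speed} $\|m\|$ of a tangent vector $m$ is its Euclidean norm in the triangle where it is based (on a side, we use the triangle that it enters).
Lengths of curves are measured in the same way.
Other choices of triangles for the same surface change speeds by a bounded factor.

\subsection{The tangent bundle}

Let $N$ be the manifold of non-zero tangent vectors to $\cS$.
A similarity chart gives coordinates $(z,\xi)\in\C\times\C^*$ on $N$, and transition maps read $(z,\xi)\mapsto(az+b,a\xi)$.
The following objects are therefore globally defined:
\[
Z=\xi\,\partial_z,\qquad \bar Z=\bar\xi\,\partial_{\bar z},\qquad X=Z+\bar Z,\qquad Y=i(Z-\bar Z),
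\]
\[
d\lambda=|\xi|^{-4}\,d\Leb(z)\,d\Leb(\xi).
\]
The real vector fields $X$ and $Y$ commute and preserve $\lambda$.
We denote their flows, which are only partially defined, by $X^s$ and $Y^p$.
In a chart,
\[
X^s(z,\xi)=(z+s\xi,\xi),\qquad Y^p(z,\xi)=(z+ip\xi,\xi).
\]
So $X^s$ is the \emph{geodesic flow}, and the word \emph{time} refers to the parameter $s$.
The group $\C^*$ acts on $N$ by multiplying $\xi$, and the \emph{rotations} $\xi\mapsto e^{i\theta}\xi$ preserve $\lambda$.

\subsection{Chords}\label{sub:chords}

A geodesic is made of \emph{chords}, each of which joins two sides of a triangle.
The vectors whose geodesic runs into a vertex lie in a countable union of hypersurfaces.
All other geodesics have infinitely many chords in both directions.

\begin{lemma}\label{lem:chords}
There are $M\geq1$ and $c>0$ such that, among any $M$ consecutive chords of a geodesic, one has length at least $c$.
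\end{lemma}
\begin{proof}
See Section~\ref{app:chords}.
\end{proof}

In $\Delta_j$ write $\xi=\varrho e^{i\theta}$ and $y=\Im(e^{-i\theta}z)$.
The numbers $y$, $\theta$ and $\varrho$ are constant along a chord.
Let $\Sigma\subset N$ be the set of vectors that are based on a side and enter a triangle.
It has coordinates $(j,y,\theta,\varrho)$, where $y$ ranges over a bounded interval that depends on $j$ and $\theta$.
If $s$ is the time elapsed since the last passage in $\Sigma$, then
\begin{equation}\label{eq:flux}
d\lambda=ds\,d\nu,\qquad d\nu=dy\,d\theta\,\frac{d\varrho}{\varrho^2}.
\end{equation}
A gluing map multiplies $dy$ and $\varrho$ by the same constant and adds a constant to $\theta$.
Hence the return map $R:\Sigma\to\Sigma$, which is invertible outside a null set, preserves $\nu$.

\section{Invariant measures and conserved speeds}

Let $N_1$ be the set of vectors of speed $1$, with the measure $d\Leb(z)\,d\theta$.
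Following geodesics at speed $1$ defines the \emph{arc length flow} on $N_1$.
By Lemma~\ref{lem:chords}, almost every one of its orbits is complete.

\begin{definition}
A \emph{conserved speed} is a Borel function $F:N\to[0,\infty)$ that is constant along the orbits of $X$ and satisfies $F(tm)=tF(m)$ for all $t>0$.
A vector $m$ is \emph{recurrent} if $X^sm$ is defined for all $s\in\R$ and accumulates on $m$ both as $s\to+\infty$ and as $s\to-\infty$.
\end{definition}

\begin{lemma}\label{lem:speed}
Let $f\,d\Leb\,d\theta$ be a finite invariant measure of the arc length flow.
Then $m\mapsto\|m\|\,f(m/\|m\|)$ agrees almost everywhere with a locally integrable conserved speed $F$.
Almost every $m$ such that $F(m)>0$ is recurrent.
\end{lemma}
\begin{proof}
Invariance means that in $\Delta_j$ the density is a function $f_j(y,\theta)$, and that the measures $f_j\,dy\,d\theta$ match across the sides.
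A gluing that multiplies $dy$ and $\varrho$ by $k$ thus divides $f_j$ by $k$.
So $\varrho f_j$ is almost everywhere constant along almost every geodesic.
Let $F(m)$ be this constant value on the geodesic of $m$, or $0$ if there is none.
This is a conserved speed, and it is locally integrable because $f$ is integrable.

For $V$ in a countable basis of open sets of $N$, apply Poincar\'e's recurrence theorem to the set of $m\in N_1$ such that $F(m)>0$ and $m/F(m)\in V$.
For almost every $m\in N_1$ with $F(m)>0$, we find that the $X$-orbit of $m/F(m)$ returns arbitrarily close to its starting point after arbitrarily large lengths, in both directions.
An orbit with a finite lifetime leaves every compact set for good, so this orbit is complete.
Finally, recurrence is invariant under multiplication by $t>0$.
\end{proof}

From now on $f_j$ denotes the function such that $F=\varrho f_j(y,\theta)$ everywhere inside $\Delta_j$.

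\begin{remark}
Finiteness of the measure will be essential.
On the torus $\C^*/(z\sim2z)$, which is not Euclidean, the formula $|\xi|^2/|\Im(\bar z\xi)|$ defines a conserved speed.
The corresponding invariant measure is infinite.
\end{remark}

\part{The rigidity theorem}\label{part:rig}

\section{Statement}

\begin{theorem}[Rigidity]\label{thm:main}
The arc length flow of a polygonal similarity surface preserves an absolutely continuous probability measure if and only if the surface is Euclidean.

The conserved speed of such a measure is parallel: over a connected chart, it agrees almost everywhere with a function of $\xi$ alone.
If $H$ is infinite, there is at most one such measure.
\end{theorem}

On a Euclidean surface, a parallel Euclidean norm is a conserved speed.
It gives the Liouville measure, so one implication is clear.
When $H$ is infinite, uniqueness says that this measure is ergodic, which for doubled triangles is the theorem of \cite{O1}.

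\loctitle{Summary of the proof}

Let $F$ be given by Lemma~\ref{lem:speed}, and let $h$ be the indicator function of $\{\alpha\leq F\leq\beta\}$.
In a chart, $Xh=0$ is a Beltrami equation whose coefficient $-\xi/\bar\xi$ has modulus one.
We want to deduce that $Yh=0$.
The energy inequality shows that it is enough to approximate $h$ by functions $v$ for which the \emph{product} $\|Xv\|\,\|Yv\|$ is small.
We smooth $h$ across the geodesics at a scale $1/T$, and we cut it off along the geodesics at a scale $T$.
The powers of $T$ cancel in the product.
What remains is the energy of a logarithmic cut-off around the vertices, which is small because a point has zero capacity in dimension two.

The set $\{\alpha\leq F\leq\beta\}$ may have infinite volume.
For this reason we count only the time spent in a compact set $K\subset N$, and we need an inequality that ignores what happens outside $K$.

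\section{An energy inequality}\label{sec:energy}

In this section derivatives are taken in the sense of distributions.
We write $\|\cdot\|_2$ for the norm of $L^2(N,\lambda)$ and $\|\cdot\|_K$ for that of $L^2(K,\lambda)$.
The Fourier components of a function $v$ on $N$ are
\[
v_k(z,\xi)=\frac1{2\pi}\int_0^{2\pi}v(z,e^{i\theta}\xi)\,e^{-ik\theta}\,d\theta,\qquad k\in\Z .
\]
They are orthogonal on every rotation invariant set, and
\[
Zv_k=(Zv)_{k+1},\qquad \bar Zv_k=(\bar Zv)_{k-1}.
\]

\begin{proposition}\label{prop:energy}
Let $K\subset N$ be compact and rotation invariant.
Let $v$ have compact support, with $v$, $Xv$ and $Yv$ in $L^2$.
Assume that $Xv=0$ almost everywhere outside $K$.
Then, for all $j\in\Z$,
\[
\|Zv_j\|_2^2=\|\bar Zv_j\|_2^2\leq\|Xv\|_K\,\|Yv\|_K .
\]
\end{proposition}
\begin{proof}
The operators $Z$ and $\bar Z$ commute, and the formal adjoint of $Z$ is $-\bar Z$.
Hence $\|Zw\|_2=\|\bar Zw\|_2$ for every smooth $w$ with compact support.
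This extends to compactly supported $w\in L^2$ such that $Zw,\bar Zw\in L^2$, by a partition of unity and convolution in charts, since convolution commutes with $\partial_z$ and $\partial_{\bar z}$.
We may thus set
\[
e_k=\|Zv_k\|_2^2=\|\bar Zv_k\|_2^2 .
\]
The sum of the $e_k$ is $\|Zv\|_2^2$, so $e_k\to0$.
We have
\[
(Xv)_k=Zv_{k-1}+\bar Zv_{k+1},\qquad -i(Yv)_k=Zv_{k-1}-\bar Zv_{k+1},
\]
and $(Xv)_k$ vanishes outside $K$.
Therefore
\[
e_{k-1}-e_{k+1}=\Re\big\langle (Xv)_k,-i(Yv)_k\big\rangle\leq\|(Xv)_k\|_K\,\|(Yv)_k\|_K .
\]
Sum over $k=j+1,j+3,\dots$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Strips}\label{sec:strips}

We show here that most geodesics on which $F$ is of order one lie in the middle of a long thin strip that contains no vertex.

\subsection{Setup}\label{sub:setup}

Until the end of this part we fix:
\begin{itemize}
\item a conserved speed $F$ given by Lemma~\ref{lem:speed};
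\item numbers $0<\alpha<\beta$, the set $A=\{\alpha\leq F\leq\beta\}$ and the function $h=\one_A$;
\item a compact rotation invariant set $K\subset N$ whose boundary has measure zero.
\end{itemize}
The interiors of such sets $K$ exhaust $N$: take regular sublevel sets of a smooth, proper, non-negative, rotation invariant function.

Let $O$ be an open set whose closure lies in the interior of $K$.
A recurrent vector $m\in O$ spends an infinite time in $O$, in the future and in the past.
For $t>0$, let $s^+(m,t)$ be the smallest $s>0$ such that its orbit spends time $t$ in $O$ during $[0,s]$.
Define $s^-(m,t)<0$ in the same way, backwards.

\begin{definition}
Let $0<r\leq1$ and $T\geq1$.
A recurrent vector $m\in O$ is \emph{$(r,T)$-free} if $\Phi(s,p)=X^sY^pm$ is defined on the whole rectangle
\[
[s^-(m,rT),s^+(m,rT)]\times[-r/T,r/T].
\]
\end{definition}

In that case $\Phi$ is a translation by $s+ip$ in the chart developed along the rectangle and normalized by $m=(0,1)$.
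In particular $\partial_s\Phi=X$ and $\partial_p\Phi=Y$.

\subsection{Most vectors are free}

\begin{proposition}\label{prop:strips}
Fix $O$ and $r$, and let $C=150\pi J\beta/\alpha$.
For all large $T$, the vectors of $A\cap O$ that are not $(r,T)$-free lie in a set of measure less than $Cr^2$.
\end{proposition}
\begin{proof}
Put $\eps=r/T$.
We treat positive times first.

\smallskip\noindent\emph{Unfolding.}
Let $m\in A\cap O$ be recurrent and based inside a triangle.
Unfold the triangles that its geodesic visits, in such a way that the geodesic becomes $s\mapsto s$.
We get triangles $D_0,D_1,\dots$ in $\C$, with $0\in D_0$.
Call $D_k$ \emph{close} if it has a vertex in the band $|\Im z|\leq\eps$.
Call $m$ \emph{good} if $D_0$ is not close, if its interior contains $i[-\eps,\eps]$, and if
\begin{equation}\label{eq:good}
\int_{-\eps}^{\eps}F(Y^pm)\,dp\leq3\beta\eps .
\end{equation}
Almost every $m\in A\cap O$ is good for all small $\eps$.
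For \eqref{eq:good}, this is Lebesgue's differentiation theorem along the orbits of $Y$.
So the vectors that are not good form a set whose measure tends to $0$ as $T\to\infty$.

Let $m$ be good.
If $D_0,\dots,D_{k-1}$ are not close, then every horizontal line of the band crosses the same sides of these triangles as the real axis does.
Hence, for $|p|\leq\eps$, the geodesic of $Y^pm$ unfolds to $s\mapsto s+ip$ at least until it enters $D_k$.
Along it $F$ is equal to $F(Y^pm)$.

\smallskip\noindent\emph{A set of small flux.}
For a vertex $b$ of $\Delta_j$ put $y_b=\Im(e^{-i\theta}b)$.
Let $B$ be the set of $(j,y,\theta,\varrho)\in\Sigma\cap A$ such that, for some vertex $b$ of $\Delta_j$,
\begin{equation}\label{eq:B}
\left|\int_y^{y_b}f_j(y',\theta)\,dy'\right|\leq3\beta\eps .
\end{equation}
For fixed $j,y,\theta$, the integral of $d\varrho/\varrho^2$ over $\{\alpha\leq\varrho f_j\leq\beta\}$ is at most $f_j/\alpha$.
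For fixed $j,\theta,b$, the set of $y$ that satisfy \eqref{eq:B} has mass at most $6\beta\eps$ for the measure $f_j\,dy$.
Thus
\[
\nu(B)\leq 3J\cdot2\pi\cdot6\beta\eps/\alpha=36\pi J\beta\eps/\alpha .
\]

Suppose that $m$ is good and that $D_k$ is its first close triangle, a copy of $\Delta_j$.
In the coordinates of $\Delta_j$ we have $dy=\varrho\,dp$, so that $f_j\,dy=F\,dp$.
By \eqref{eq:good}, the vector with which the geodesic of $m$ enters $D_k$ belongs to $B$.

\smallskip\noindent\emph{Vectors that reach $B$ early.}
Let $E$ be the set of $m\in O$ whose forward orbit reaches $B$ after spending a time at most $2rT$ in $O$.
Every $m\in E$ is of the form $X^{-s}b$, with $b\in B$ and $s\geq0$.
For each $b$, the values of $s$ that occur in this way form a set of measure at most $2rT$.
By \eqref{eq:flux}, the map $(b,s)\mapsto X^{-s}b$ locally sends $\nu\otimes ds$ to $\lambda$.
Hence
\[
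\lambda(E)\leq2rT\,\nu(B)\leq72\pi J(\beta/\alpha)\,r^2 .
\]

\smallskip\noindent\emph{Conclusion.}
Let $m$ be good and not in $E$, and put $s'=s^+(m,2rT)$.
No triangle entered up to time $s'$ is close.
Since $X^{s'}m\in K$, the unfolded triangle that contains $s'$ has a diameter bounded in terms of $K$ only.
On the other hand $s'\geq s^+(m,rT)+rT$.
For large $T$, this triangle therefore lies to the right of the line $\Re z=s^+(m,rT)$.
It follows that $X^sY^pm$ is defined for $|p|\leq\eps$ and $0\leq s\leq s^+(m,rT)$.

The same argument applies to negative times.
The exceptional vectors thus lie in a set of measure at most $144\pi J(\beta/\alpha)r^2+o(1)$.
\end{proof}

\section{The approximation argument}\label{sec:approx}

We keep the setup of Section~\ref{sub:setup} and prove the following statement, from which Theorem~\ref{thm:main} will follow quickly.

\begin{proposition}\label{prop:approx}
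For every $\eta>0$ there is a bounded function $v$ with compact support, such that $Xv$ and $Yv$ are bounded, $Xv=0$ almost everywhere outside $K$, and
\[
\|v-h\|_K\leq\eta,\qquad\|Xv\|_K\,\|Yv\|_K\leq\eta .
\]
\end{proposition}

All the functions below are Borel and locally Lipschitz along the orbits of $X$ and of $Y$.
By Fubini's theorem in flow boxes, their derivatives along these orbits are also their distribution derivatives.
The product rule and the chain rule can therefore be used.

\subsection{A distance function}

A \emph{staircase} is a path in $N$ made of finitely many arcs of orbits of $X$ and $Y$, each followed in either direction.
Given $T\geq1$, its \emph{cost} is
\[
\frac1T\,(\text{time spent in $K$ by its $X$-arcs})+T\,(\text{total duration of its $Y$-arcs}).
\]
For a compact set $L\subset N$, let $d(m)=d_{T,L}(m)$ be the minimum of $1$ and of the infimum of the costs of the staircases that start at $m$ and end outside $L$.

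The function $d$ vanishes outside $L$ and is non-decreasing with respect to $L$.
It is upper semicontinuous.
Indeed, for a fixed list of arc durations, the staircase exists and ends outside $L$ for an open set of starting points, and its cost is upper semicontinuous there because $K$ is closed.
By concatenating staircases we get
\begin{equation}\label{eq:lip}
|Xd|\leq T^{-1}\one_K,\qquad|Yd|\leq T .
\end{equation}

\begin{lemma}\label{lem:dist}
Fix $O$ and $r$.
If $T$ is large enough, and then $L$ is large enough, we have
\[
\lambda\big(A\cap O\cap\{d_{T,L}<r\}\big)\leq Cr^2 .
\]
\end{lemma}
\begin{proof}
Take $T$ so large that Proposition~\ref{prop:strips} applies and that $Y^pO\subset K$ for $|p|\leq1/T$.
Let $m$ be $(r,T)$-free, and assume that $L$ contains the compact image of the corresponding map $\Phi$.
We claim that $d(m)\geq r$.

A staircase starting at $m$ has a trace in the $(s,p)$-plane.
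As long as the trace stays in the rectangle, the staircase is its image under $\Phi$ and stays in $L$.
So if the staircase ends outside $L$, its trace reaches the boundary of the rectangle.
If it first reaches a horizontal side, the cost is at least $T\cdot r/T=r$.
If it first reaches the right side, its horizontal arcs cover every abscissa $s\in[0,s^+(m,rT)]$.
Whenever $X^sm\in O$, all the points $\Phi(s,p)=Y^pX^sm$ are in $K$.
These abscissas form a set of measure $rT$, so the cost is again at least $r$.
The left side is treated in the same way, and the claim is proved.

As $L$ runs through an exhaustion of $N$, the sets $A\cap O\cap\{d_{T,L}<r\}$ decrease.
By the claim their intersection contains no free vector, so it has measure less than $Cr^2$.
Since $\lambda(O)$ is finite, the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:approx}}

We choose successively an integer $n\geq1$, the set $O$, the number $T$ and the set $L$.

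Put $r_1=2^{-n}$ and $r_0=2^{-2n}$.
Since $2\log2>1$, there is a $C^1$ function $\psi:[0,1]\to[0,1]$ such that
\[
\psi=0\text{ on }[0,r_0],\qquad\psi=1\text{ on }[r_1,1],\qquad|\psi'(r)|\leq\frac2{nr}.
\]
Choose $O$ with $\lambda(K\setminus O)\leq r_0^2$.
By Lemma~\ref{lem:dist}, for $T$ large and then $L$ large,
\begin{equation}\label{eq:dyadic}
\lambda\big(A\cap K\cap\{d<2^{-k}\}\big)\leq(C+1)\,4^{-k}\qquad(n\leq k\leq2n).
\end{equation}
Splitting according to the sets $\{2^{-k-1}\leq d<2^{-k}\}$, we obtain
\begin{equation}\label{eq:cap}
\|\psi'(d)\,h\|_K^2\leq\sum_{k=n}^{2n-1}\frac{4\cdot4^{k+1}}{n^2}\,(C+1)\,4^{-k}=\frac{16(C+1)}n .
\end{equation}

We now smooth $h$.
Put $\eps=r_0/(2T)$.
Let $U$ be the open set of $m$ such that $Y^pm$ is defined for all $|p|\leq\eps$, and on $U$ set
\[
g(m)=\frac1{2\eps}\int_{-\eps}^{\eps}h(Y^pm)\,dp .
\]
The flows commute and $h$ is constant along the orbits of $X$.
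Hence, on $U$,
\[
Xg=0,\qquad Yg=\frac{h\circ Y^{\eps}-h\circ Y^{-\eps}}{2\eps}.
\]
For large $T$ we have $K\subset U$.
By continuity of translations in $L^2$, the number
\[
\omega_T=\sup_{|p|\leq\eps}\|h\circ Y^p-h\|_K
\]
tends to $0$ as $T\to\infty$.
It does not depend on $L$, and we have
\begin{equation}\label{eq:g}
\|g-h\|_K\leq\omega_T,\qquad\|Yg\|_K\leq2T\omega_T/r_0 .
\end{equation}

The set $\{d\geq r_0\}$ is closed and contained in $L$, hence compact.
It is contained in $U$: from one of its points, a $Y$-arc of duration at most $\eps$ costs less than $r_0$, so it cannot leave the compact set $L$.
We can thus define
\[
v=\psi(d)\,g,
\]
extended by $0$.
This function has compact support, and by \eqref{eq:lip}
\[
|Xv|\leq T^{-1}\one_K\,|\psi'(d)|\,g,\qquad|Yv|\leq T\,|\psi'(d)|\,g+\psi(d)\,|Yg| .
\]
Put $a=4\sqrt{(C+1)/n}+\omega_T\max|\psi'|$.
From \eqref{eq:dyadic}, \eqref{eq:cap} and \eqref{eq:g} we get
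\[
\|Xv\|_K\,\|Yv\|_K\leq a\,(a+2\omega_T/r_0),\qquad
\|v-h\|_K\leq\omega_T+2^{-n}\sqrt{C+1}.
\]
The constant $C$ does not depend on $n$ or $O$.
So both bounds are less than $\eta$ if we take $n$ large and then $T$ large.\qed

\subsection{Final checks}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be the conserved speed of an absolutely continuous invariant probability measure.
Apply Proposition~\ref{prop:approx} with $\eta\to0$.
For each $j$, the components $v_j$ tend to $h_j$ in $L^2(K)$.
By Proposition~\ref{prop:energy}, $Zv_j$ and $\bar Zv_j$ tend to $0$ in $L^2$.
Hence $Zh_j=\bar Zh_j=0$ in the interior of $K$.
Summing over $j$ and letting $K$ grow, we find that $\partial_zh=\partial_{\bar z}h=0$ in every chart.

This holds for all rational $0<\alpha<\beta$.
So, over a connected chart, $F$ agrees almost everywhere with a function $\varphi(\xi)$, homogeneous of degree one.
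Since $\cS$ is connected, $\varphi$ is not almost everywhere zero.
By continuation along loops, $\varphi(a\xi)=\varphi(\xi)$ almost everywhere, for every $a\in H$.

The set $\{1\leq\varphi\leq2\}\subset\C^*$ is thus invariant under $H$ up to null sets.
By homogeneity, its measure for $d\theta\,d\varrho/\varrho$ is positive and at most $2\pi\log2$.
If some $a\in H$ had $|a|\neq1$, this set would have the same measure in each of the annuli bounded by the circles $|\xi|=|a|^k$, $k\in\Z$, which is impossible.
So $\cS$ is Euclidean.

If $H$ is infinite, it is dense in the unit circle.
Then $\varphi$ is a constant multiple of $|\xi|$, and the constant is fixed by the total mass.
\end{proof}

\part{Almost every geodesic slows down}\label{part:slow}

\section{Typical geodesics}

We now turn the absence of an invariant measure into a pointwise statement.
For a geodesic that meets no vertex, let $\varrho_k$ be the speed along its $k$-th chord, and let $n(s)$ be the number of sides crossed during $[0,s]$.

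\begin{theorem}[Slowing down]\label{thm:slow}
On a polygonal similarity surface that is not Euclidean, the geodesic of almost every vector has the following properties.
\begin{enumerate}
\item For every $\eta>0$, the number of $k\leq n$ such that $\varrho_k\geq\eta$ is $o(n)$.
\item It is defined for all $s\geq0$ and $n(s)=o(s)$. In particular, the length that it travels during $[0,s]$ is $o(s)$.
\end{enumerate}
\end{theorem}

On a Euclidean surface the speed of each geodesic is bounded below, so the hypothesis is necessary.

\begin{proof}
By \eqref{eq:flux}, the set $\{\varrho\geq\eta\}\subset\Sigma$ has finite measure.
Birkhoff's theorem, in its version for $\sigma$-finite measures, shows that the frequency of visits to this set exists almost everywhere and is an $R$-invariant function $\phi\in L^1(\nu)$.
The map $R$ commutes with multiplication by positive numbers.
So, by forgetting $\varrho$, we send $\phi\,\nu$ to a finite absolutely continuous measure that is invariant under the return map of the arc length flow.
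Chords have bounded length, so its suspension is a finite absolutely continuous invariant measure on $N_1$.
By Theorem~\ref{thm:main} it is zero.
Thus $\phi=0$ almost everywhere, and letting $\eta$ run through the rationals proves~(1).

By Lemma~\ref{lem:chords}, at least $\lfloor n/M\rfloor$ of the first $n$ chords have length at least $c$.
By~(1), all but $o(n)$ of these are travelled at a speed less than $\eta$.
The time $s_n$ of the $n$-th crossing therefore satisfies $\liminf s_n/n\geq c/(M\eta)$.
As $\eta$ is arbitrary, $s_n/n\to\infty$, which is~(2).
\end{proof}

\subsection{Surfaces with boundary}

\begin{corollary}\label{cor:bdry}
Glue finitely many triangles into a connected surface, but leave at least one side unglued.
Then almost every geodesic either reaches an unglued side in forward time or satisfies the conclusions of Theorem~\ref{thm:slow}.
\end{corollary}
\begin{proof}
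Attach to each unglued side a new triangle whose two other sides have different lengths, and glue these two sides to each other.
The holonomy around their common vertex does not have modulus one, so Theorem~\ref{thm:slow} applies to the new surface.
The geodesics that never reach an unglued side have not changed.
\end{proof}

\subsection{Dilation surfaces}

On a dilation surface we can rotate the triangles so that all the gluings preserve $\theta$.
The arc length flow then splits into one flow on $\cS$ for each direction.

\begin{corollary}\label{cor:dil}
On a polygonal dilation surface that is not a translation surface, the flow in almost every direction has no absolutely continuous invariant probability measure.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:slow} and Fubini's theorem, for almost every $\theta$, almost every geodesic of direction $\theta$ satisfies~(1).
By Lemma~\ref{lem:chords}, such a geodesic travels only a vanishing proportion of its length at a speed at least $\eta$.
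Suppose that such a direction has an invariant probability measure $f\,d\Leb$.
As in Lemma~\ref{lem:speed}, $\varrho f$ is constant along almost every geodesic of this direction.
Choose $t$ such that $\{0<f\leq t\}$ has positive measure.
By Birkhoff's theorem, a set of geodesics of positive measure spends a positive proportion of its length in this set.
There the speed of each of them is bounded below, a contradiction.
\end{proof}

\section{Homogeneous vector fields}

In this section we apply Theorem~\ref{thm:slow} to the equation $\dot w=Q(w)$, with $w=(x,y)\in\C^2$ and real time.

\subsection{Statement}

Let $Q=(Q_1,Q_2)$ be a pair of homogeneous polynomials of degree $\kappa+1\geq2$.
We assume that $Q$ vanishes only at the origin, and that $xQ_2-yQ_1$ vanishes on exactly $\kappa+2$ lines, the \emph{characteristic directions}.
These conditions define a Zariski open set of vector fields.
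Choose linear coordinates such that $\{x=0\}$ is not characteristic, and put
\[
u=y/x,\qquad q(u)=Q_1(1,u),\qquad P(u)=Q_2(1,u)-u\,q(u).
\]
The roots $u_j$ of $P$ are simple.
The \emph{indices} are the numbers $\iota_j=-q(u_j)/P'(u_j)$.
They are non-zero, their sum is $1$, and $-q/P=\sum\iota_j/(u-u_j)$.

\begin{theorem}\label{thm:vf}
Assume that the indices are not all positive real numbers.
Then, for Lebesgue almost every initial condition, the trajectory $w(s)$ is defined for all $s\geq0$ and, for every $\eta>0$,
\[
\frac1s\,\Leb\big\{s'\in[0,s]\ \big|\ |w(s')|\geq\eta\big\}\longrightarrow0\qquad(s\to+\infty).
\]
\end{theorem}

In other words, the Dirac mass at the origin is a physical measure whose basin has full measure.
The hypothesis is necessary.
If the indices are positive, then $\prod|y-u_jx|^{\iota_j}$ is a continuous first integral, which keeps every trajectory outside the characteristic directions away from the origin.

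\subsection{The associated surface}

We recall the correspondence of \cite{AT}.
From $\dot x=x^{\kappa+1}q(u)$ and $\dot u=x^\kappa P(u)$ we get
\[
\ddot u+\zeta(u)\,\dot u^2=0,\qquad\zeta=-\frac{\kappa q+P'}{P}=\sum_j\frac{\kappa\iota_j-1}{u-u_j}.
\]
This is the geodesic equation of the similarity structure on $\widehat\C\setminus\{u_j\}$ whose Christoffel symbol is $\zeta$.
The residues add up to $-2$, so $\infty$ is a regular point.
Outside the characteristic directions, $w\mapsto(u,\dot u)$ is a covering of degree $\kappa$ of the bundle of non-zero tangent vectors.
It sends trajectories to geodesics and respects null sets.

We use the following local model, proved in \cite[Section~3]{CT}.
At a simple pole whose residue is not a negative integer, there is a coordinate $t$ in which the Christoffel symbol is $\res/t$, and the branches of $t^{\res+1}$ are similarity charts.
If $\Re\res>-1$, a neighbourhood of the pole is a sector whose sides are glued by a similarity fixing its apex.
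We then call the pole \emph{conical}.

Near $u_j$, take a coordinate $t$ centred at the pole, namely the one above if $\Re\iota_j\geq0$.
Put $W=t/\dot t$.
Since $P$ has a simple zero at $u_j$, the ratio of $|w|^\kappa$ to $1/|W|$ is bounded above and below.
The geodesic equation gives
\begin{equation}\label{eq:W}
\dot W=\kappa\iota_j+O(t),\qquad\frac{d}{ds}\log|t|=\Re\frac1W,
\end{equation}
with no error term if $\Re\iota_j\geq0$.

\subsection{Proof of Theorem~\ref{thm:vf}}

Around each pole that is not conical, take a small disc $O_j=\{|t|<\delta_j\}$.
By \eqref{eq:W}, on this disc either $\Re\dot W$ is bounded above by a negative constant, or $\dot W$ is a non-zero imaginary constant.

Suppose that a trajectory is at some moment over $O_j$, with $\Re W<0$.
From then on $\Re W$ does not increase and $|t|$ decreases.
So the trajectory stays over $O_j$, remains bounded, and is defined for all later times.
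Moreover $|W|\to\infty$, so that $w\to0$.

For any other trajectory, $|t|$ does not decrease while it is over one of the discs $O_j$.
In forward time its projection therefore avoids some smaller discs $\{|t|<\delta\}$, with $\delta$ rational.
Fix $\delta$.
By Lemma~\ref{lem:tri}, the complement of these discs lies in the interior of a finite union $\mathcal T$ of triangles, which contains only conical poles.
If some pole is not conical, every component of $\mathcal T$ has an unglued side, and Corollary~\ref{cor:bdry} applies.
If all the poles are conical, then $\mathcal T$ is the whole sphere and some $\iota_j$ is not real.
The holonomy $e^{2\pi i\kappa\iota_j}$ then has modulus different from one, and Theorem~\ref{thm:slow} applies.
In both cases, almost every trajectory under consideration projects to a geodesic $\gamma$ that is defined for all $s\geq0$ and satisfies $n(s)=o(s)$.

Let $D(\gamma)$ be the distance from $\gamma$ to the vertices of the triangle that it occupies.
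There is a constant $C'$ such that, over $\mathcal T$,
\[
|w|^\kappa\leq C'\,\|\dot\gamma\|/D(\gamma).
\]
Away from the poles this follows from compactness and homogeneity.
Near a conical pole, the chart $z=t^{\kappa\iota_j}$ satisfies $|\dot z|/|z|=\kappa|\iota_j|/|W|$, and $|\dot z|/|z|$ is the speed divided by the distance to the apex.

So, on a given chord, the inequality $|w|\geq\eta$ forces $\gamma$ to be within distance $C'\eta^{-\kappa}\|\dot\gamma\|$ of one of three vertices.
This lasts for a time at most $6C'\eta^{-\kappa}$.
The total time in $[0,s]$ during which $|w|\geq\eta$ is thus at most $6C'\eta^{-\kappa}(n(s)+1)=o(s)$.\qed

\section{Appendix}

We prove here the two geometric facts that were postponed.

\subsection{Short chords: proof of Lemma~\ref{lem:chords}}\label{app:chords}

Let $\theta_0$ be the smallest angle and $\ell_0$ the smallest side length of the triangles.
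Put $c=\frac12\ell_0\sin\theta_0$.
A chord joins two sides that meet at a vertex.
If it is shorter than $c$, the law of sines shows that its ends lie in the open halves of these sides adjacent to that vertex.
Gluings preserve midpoints, so consecutive chords shorter than $c$ turn around the same vertex.
Unfolding $M$ of them gives a straight segment that is seen from this vertex under an angle at least $M\theta_0$.
This angle is less than $\pi$, so $M=\lceil\pi/\theta_0\rceil$ is suitable.\qed

\subsection{Cutting into triangles}

\begin{lemma}\label{lem:tri}
Consider a meromorphic connection on a compact Riemann surface, and a compact subset $E$ in which every pole is simple and conical.
Then $E$ lies in the interior of a finite union of geodesic triangles, with disjoint interiors and glued along full sides.
The only poles in this union are those of $E$, and they are vertices.
\end{lemma}
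\begin{proof}
A regular point lies inside a small triangle of a chart.
By the local model, a conical pole has a neighbourhood made of finitely many small triangles having it as a vertex.
Cover $E$ by finitely many of these neighbourhoods.
Two sides of the triangles involved meet in finitely many points or segments.
This is clear in regular charts, and near a pole the sides are rays from the apex, which are either equal or disjoint.
The sides thus cut the union into finitely many polygonal regions, each contained in one triangle.
Triangulate these regions.
Finally, subdivide each triangle that has vertices of other triangles on its sides, by joining an interior point to all the vertices on its boundary.
\end{proof}

\end{document}
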